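# Convergence of the scalar curvature flow in dimensions three to five, by following one bubble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mayer's convergence theorem for the prescribed scalar curvature flow in dimensions 3, 4 and 5. The solution is never decomposed into bubbles. We follow a single bubble, and convexity of the nonlinearity shows that the rest of the solution can only make it spread out.

## 1. Introduction

Let $(M^n,g_0)$, $n\in\{3,4,5\}$, be closed and connected with positive Yamabe invariant, and let $0<K\in C^\infty(M)$. For $g=u^{4/(n-2)}g_0$ consider the flow
$$\partial_tu=-\Big(\frac{R_g}{K}-\frac{\int R_g\,dV_g}{\int K\,dV_g}\Big)u,\qquad 0<u(0)\in C^\infty(M),\qquad \int K\,dV_{g(0)}=1. \tag{1}$$
Unless indicated otherwise, $\nabla$ and $\Delta$ refer to $g_0$. Let $A(a)$ be the constant term of the Green function at $a$, normalized as in (T2) below.

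For compact $\Sigma\subset M$, *condition $\mathrm C(\Sigma)$* means that $M$ is not conformal to the round sphere and:

- if $n=4$, then $\Delta K+24AK>0$ on $\Sigma$;
- if $n=5$, then $3\langle\nabla\Delta K,\nabla K\rangle\ge(\Delta K)^2$ on $\Omega\cap\{\Delta K<0\}$, for some open $\Omega\supset\Sigma$.

**Theorem.**

*(a) Every solution of (1) exists and stays positive for all time.*

*(b) Under $\mathrm C(\{\nabla K=0\})$, every solution converges in $C^\infty$ to some $u_\infty>0$ whose metric has scalar curvature a positive constant times $K$.*

*(c) Under $\mathrm C(\{K=\max K\})$, at least one solution converges in this way.*

### Previous work

Parts (a) and (b) are the main theorem of Mayer [M1, Theorem 1], and (c) gives his Theorem 2. For constant $K$ the result is due to Brendle [Br], after Chow [Ch], Ye [Ye] and Schwetlick–Struwe [SS]. Mayer [M2] showed that convergence can fail for $n=5$ when $K=1-|x|^4$ near a maximum point.

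For non-constant $K$, the only proof I know is Mayer's. It uses:

- Struwe's decomposition [St] into a weak limit and several bubbles;
- expansions of all pairwise interactions;
- a Lyapunov–Schmidt reduction at the weak limit;
- spectral analysis of the Hessian, separately for zero and nonzero weak limit;
- a proof that the flow stays near one configuration.

Brendle's proof for constant $K$, and the recent related work [CM, JXZ], also analyse multi-bubble configurations.

### What is new

The contribution is the proof, which uses none of these five steps. We write $u=v\cdot(\text{one bubble})$ on all of $M$, where $v$ is close to $1$ only near the core of that bubble. With $p=\frac{n+2}{n-2}$, the rest of the solution enters the bubble's equation of motion only through
$$N=v^p-1-p(v-1)\ \ge\ (v-1)^2 .$$
The single number $\int N$ replaces all interaction terms. It has the favourable sign, and it controls the errors (Proposition 6). A maximum principle then selects the bubble to follow (Lemma 8).

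The statement is also slightly sharper. For $n=4$, Mayer assumes $\Delta K/K>-c(M)$ at critical points, and we may take $c(M)=24\min A$. For $n=5$ he assumes strict inequality, while we allow equality.

Several ideas are borrowed. Section 2 follows [SS, Br]; see also [CM] for the continuation argument. Deriving equations for bubble parameters and using $\log\lambda$ as a Lyapunov function goes back to Bahri [Ba], and the use of $\lambda\Delta K$ is Mayer's. Projected test functions are as in [Ba, Re]. Point selection and the focus on one bubble come from Schoen's approach to compactness for the elliptic problem; see [LZ, Dr].

### Notation and tools

Put $\sigma=\frac{n-2}2$, $\kappa=n(n-2)$ and $U(y)=(1+|y|^2)^{-\sigma}$. The conformal Laplacian $L_g=-\Delta_g+\frac{n-2}{4(n-1)}R_g$ satisfies $L_{\phi^{p-1}g}=\phi^{-p}L_g(\phi\,\cdot)$.

We use standard elliptic and parabolic theory, including the Krylov–Safonov Hölder estimate, and three classical results.

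**(T1)** [CGS] Every positive solution of $-\Delta V=\kappa V^p$ on $\mathbb R^n$ has the form $\ell^\sigma U(\ell(y-y_0))$ with $\ell>0$.

**(T2)** *Conformal normal coordinates and positive mass* [LP, §§5, 6, 10, 11], [SY]. There is a smooth function $\Lambda_a(x)>0$ on $M\times M$ with the following properties. Let $g_a=\Lambda_a^{p-1}g_0$, and let $x$ be $g_a$-normal coordinates at $a$. Then, uniformly in $a$,
$$\Lambda_a=1+O(|x|^2),\qquad \det g_a=1+O(|x|^{2n}),\qquad R_{g_a}=O(|x|^2).$$
(The construction prescribes a jet of $\Lambda_a$ by universal formulas in the curvature at $a$, so it is smooth in $a$.) The kernel of $L_{g_a}^{-1}$ is uniformly comparable to $\operatorname{dist}^{2-n}$. The Green function with pole $a$, multiplied by $(n-2)|\mathbb S^{n-1}|$, is
$$G_a=|x|^{2-n}+A(a)+o(1).$$
The function $A$ is continuous, and $A>0$ unless $M$ is conformal to the round sphere.

**(T3)** *Łojasiewicz–Simon inequality* [Si, Theorem 3], in the following case. Let $\phi>0$ be a smooth critical point of $\mathcal J(u)=\int(\frac12uL_{g_0}u-\frac{c}{p+1}Ku^{p+1})\,dV_{g_0}$, where $c$ is a constant. Then for some $\vartheta\in(0,\frac12]$ and all $u$ that are $C^3$-close to $\phi$,
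$$|\mathcal J(u)-\mathcal J(\phi)|^{1-\vartheta}\le C\|L_{g_0}u-cKu^p\|_{L^2}.$$

## 2. Reduction to an upper bound

The flow preserves $\int K\,dV_g=1$. After a constant rescaling of time it reads
$$\partial_tu=-fu,\qquad f=S-r,\qquad S=\frac{L_{g_0}u}{Ku^p},\qquad r=\int S\,d\nu,$$
where $d\nu=Ku^{p+1}dV_{g_0}$ is a probability measure. Put $\delta=\|f\|_{L^2(\nu)}$. Direct computation gives
$$\partial_tS=K^{-1}\Delta_gS+(p-1)Sf,\qquad \partial_t\,d\nu=-(p+1)f\,d\nu,\qquad \dot r=-2\delta^2. \tag{2}$$
Positivity of the Yamabe invariant gives
$$c\|\phi\|^2_{L^{p+1}(\nu)}\le\int|\nabla\phi|_g^2\,dV_g+\int S\phi^2\,d\nu. \tag{3}$$
Taking $\phi=1$ shows that $r$ decreases to a limit $r_\infty>0$. The maximum principle in (2) then gives $S\ge-Ce^{-ct}$.

**Lemma 1.** *If $u$ is bounded on $[0,T)\times M$, where $T\le\infty$, then so are $1/u$ and all spatial derivatives of $u$. Part (a) holds.*

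*Proof.* Since $S\ge-C$ and $u\le C$, we have $(-\Delta+C')u\ge u$ for large $C'$. The Green function of $-\Delta+C'$ has a positive lower bound, so $u\ge c\int u\ge c'\int Ku^{p+1}=c'$.

The equation $\partial_tu=-K^{-1}u^{1-p}L_{g_0}u+ru$ is therefore uniformly parabolic. On unit time intervals, the factor $\exp(-\int r\,dt)$ removes the last term. The Krylov–Safonov and Schauder estimates then bound all spatial derivatives.

Finally, $\partial_t\log u\le C$ bounds $u$ on finite time intervals, so the solution can always be continued. ∎

**Lemma 2.** *Let $m=\frac n2+\frac34$. Then $P(t)=\int|f|^m d\nu\to0$ as $t\to\infty$. In particular $\delta\to0$.*

*Proof.* For large $t$ we have $S\ge-r/2$. By (2), convexity of $|S|^{m-1}$, and $\int f\,d\nu=0$,
$$\frac d{dt}\int|S|^{m-1}d\nu\le-\frac{p-1}4\int(|S|^{m-1}-r^{m-1})(S-r)\,d\nu\le-cP.$$
So $P$ is integrable in time.

Let $X=\||f|^m\|_{L^{n/(n-2)}(\nu)}$. Use (2), then (3) with $\phi=|f|^{m/2}$, and the bound $\delta^2\int|f|^{m-1}d\nu\le\int|f|^{m+1}d\nu$. This gives
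$$\dot P\le-cX+CP+C\int|f|^{m+1}d\nu .$$
By Hölder's inequality the last integral is at most $X^{n/2m}P^{(2m+2-n)/2m}$. Since $n<2m$, Young's inequality gives $\dot P\le CP+CP^{1+2/(2m-n)}$. Thus $\dot P\le CP$ whenever $P\le1$. Together with integrability, this forces $P\to0$. ∎

**Lemma 3.** *If $u$ is bounded on $[0,\infty)\times M$, it converges smoothly to a positive solution of $L_{g_0}\phi=r_\infty K\phi^p$.*

*Proof.* By Lemmas 1 and 2, the subsequential limits of $u(t)$ form a compact set in $C^\infty$ of positive solutions $\phi$ with $\int K\phi^{p+1}=1$. Take $c=r_\infty$ in (T3), so that $\mathcal J(u)-\mathcal J(\phi)=\frac12(r-r_\infty)$.

Cover the limit set by finitely many neighbourhoods from (T3). For large $t$ we get $(r-r_\infty)^{1-\vartheta}\le C(\delta+r-r_\infty)$, and hence $(r-r_\infty)^{1-\vartheta}\le C\delta$. Unless the flow becomes stationary, it follows that $-\frac d{dt}(r-r_\infty)^\vartheta\ge c\delta$. So $\int^\infty\delta\,dt<\infty$, and $u$ converges in $L^2$, hence smoothly. ∎

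It remains to bound $u$.

## 3. Peaks

### One bubble

Fix a small $\iota>0$. Let $\mathsf d_a$ be a smooth nondecreasing truncation of $\operatorname{dist}_{g_a}(a,\cdot)$, equal to $|x|$ for $|x|\le\iota$ and constant outside $\{|x|\le2\iota\}$. For a time $t$ and $z=(a,\lambda)\in M\times[1,\infty)$ define
$$\rho=(\lambda^{-2}+\mathsf d_a^2)^{1/2},\qquad W=W_z=\lambda^{-\sigma}\rho^{2-n},\qquad d\mu=W^{p+1}dV_{g_a},$$
$$\alpha=\Big(\frac{\kappa}{rK(a)}\Big)^{1/(p-1)},\qquad v=\frac{u}{\alpha\Lambda_aW},\qquad \hat K=\frac K{K(a)},\qquad L=L_{g_a}.$$
Then $\lambda^{-1}\le\rho\le C$ and $c\le\alpha\le C$. By conformal covariance, $d\nu=K\alpha^{p+1}v^{p+1}d\mu$ and
$$L(vW)=\kappa(1+f/r)\hat Kv^pW^p. \tag{4}$$
We have $\int v^{p+1}d\mu\le C$ and $\mu\{\lambda\rho>R\}\le CR^{-n}$. Hence, uniformly in $(t,z)$,
$$\lim_{R\to\infty}\int_{\lambda\rho>R}(1+v^p)\,d\mu=0,\qquad\int\rho^s\,d\mu\le C_s\lambda^{-s}\quad(0\le s<n). \tag{5}$$

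On $\{|x|\le\iota\}$ put $y=\lambda x$. There $W=\lambda^\sigma U(y)$ and $d\mu=(1+O(|x|^{2n}))\,d\mu_*$, where $d\mu_*=U^{p+1}dy$. Inverse stereographic projection,
$$\xi_0=\frac{|y|^2-1}{|y|^2+1},\qquad\xi_j=\frac{2y_j}{1+|y|^2}\quad(1\le j\le n),$$
identifies $\mu_*$ with a multiple of the round measure on $\mathbb S^n$. Extend these functions to $M$ by $\xi_0=1-2(\lambda\rho)^{-2}$ and $\xi_j=2x_j/(\lambda\rho^2)$, with $x_j$ smoothly cut off outside $\{|x|\le\iota\}$.

### Varying the parameters

For $b=(b_0,b')\in\mathbb R\times\mathbb R^n$, let $z(b)$ have scale $e^{-b_0}\lambda$ and centre $a(b)$ at $x=b'/\lambda$. Put
$$\Phi_b=\frac{\Lambda_{a(b)}W_{z(b)}}{\Lambda_aW_z},\qquad\Phi_b^*=\frac{e^{-\sigma b_0}U(e^{-b_0}(y-b'))}{U(y)}.$$
For $|b|\le1$ and large $\lambda$, both are bounded together with their first two $b$-derivatives, and
$$|\partial_b^i(\Phi_b-\Phi_b^*)|\le C\rho^2\quad\text{on }\{|x|\le\iota\},\qquad i=0,1,2. \tag{6}$$
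Indeed, $g_0$ is Euclidean up to $O(|x|^2)$ in the coordinates $x$. So the smooth functions $\mathsf d_{a'}(x)^2-|x-a'|^2$ and $\Lambda_{a'}(x)-1$ of $(a',x)$ vanish at the origin to orders four and two, respectively.

At $b=0$ we have $\partial_{b_j}\Phi^*_b=\sigma\xi_j$. Let $F_*(b)=\int\Phi_b^*\,d\mu_*$. Differentiating the constant $\int(\Phi^*_b)^{p+1}d\mu_*$ twice gives
$$\nabla F_*(0)=0,\qquad\nabla^2F_*(0)=-p\sigma^2h\,\mathrm{Id},\qquad h=\int\xi_0^2\,d\mu_*. \tag{7}$$

Now define
$$F(t,z)=\int Ku^p\Lambda_aW_z\,dV_{g_0},\qquad\text{so that}\qquad F(t,z(b))=K(a)\alpha^p\int\hat Kv^p\Phi_b\,d\mu. \tag{8}$$

**Definition.** A *peak* is a pair $(t,z)$ with $\lambda\ge e$, $d_zF(t,z)=0$ and $v(a)\ge\frac12$. A sequence of peaks with $\lambda_k\to\infty$ is *simple* if $v_k\to1$ locally uniformly in $y\in\mathbb R^n$.

At a peak, $u(t,a)\ge c\lambda^\sigma$. So the peaks with $t\le T$ form a compact set, and $\lambda_k\to\infty$ forces $t_k\to\infty$.

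**Lemma 4.** *The following hold after passing to subsequences.*

*(i) If $0<\ell_k\le1$ and $\ell_k^\sigma u(t_k,x_k)\to\infty$, there are peaks $(t_k,z_k)$ with $\operatorname{dist}(a_k,x_k)\le\ell_k$ and $\lambda_k\ell_k\to\infty$.*

*(ii) Let $(t_k,z_k)$ be peaks with $\lambda_k\to\infty$. Either the sequence is simple, or there are peaks $(t_k,z_k')$ with $\lambda_k'/\lambda_k\to\infty$ and $\operatorname{dist}(a_k,a_k')\le C/\lambda_k$.*

*Proof.* First consider any $(t_k,z_k)$ with $\lambda_k\to\infty$, $v_k(a_k)\ge\frac12$, and $v_k$ locally bounded in $y$. By Lemma 2, $fv_k^p\to0$ in $L^m_{\rm loc}(dy)$. Since $m>n/2$, the $W^{2,m}$ estimates for (4) give a locally uniform limit $v_\infty$. The function $V=v_\infty U\ge0$ is a nonzero solution of $-\Delta V=\kappa V^p$. By (T1), $v_\infty$ is one of the functions $\Phi_b^*$. By (5) and (6),
$$\int\hat Kv_k^p\Phi_b\,d\mu\to\int v_\infty^p\Phi_b^*\,d\mu_*\quad\text{in }C^1(\{|b|\le1\}). \tag{9}$$

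(i) Let $a_k$ maximize $(\ell_k-\operatorname{dist}(\cdot,x_k))_+^\sigma\,u(t_k,\cdot)$, and choose $\lambda_k$ so that $v_k(a_k)=1$. Then $\lambda_k(\ell_k-\operatorname{dist}(a_k,x_k))\to\infty$, and $v_kU\le1+o(1)$ on bounded sets. So $v_\infty U$ attains its maximum $1$ at the origin, and $v_\infty=1$.

By (7) and (9), $F(t_k,z_k(\cdot))$ has local maxima at points $b_k\to0$. The pairs $(t_k,z_k(b_k))$ are the required peaks.

(ii) If $v_k$ is not locally bounded, apply (i) with $\ell_k=1/\lambda_k$. Otherwise, (9) and $d_zF=0$ give $\int v_\infty^p\,\xi\,d\mu_*=0$.

The formula for $\Phi_b^*$ shows that $v_\infty^{-1/\sigma}$ is an affine function $c_0+\mathbf c\cdot\xi$. If $\mathbf c\neq0$, then $v_\infty^p$ is strictly decreasing in $\mathbf c\cdot\xi$, so $\int v_\infty^p\,\mathbf c\cdot\xi\,d\mu_*<0$. Hence $v_\infty$ is constant, and its equation forces $v_\infty=1$. ∎

## 4. The velocity of a peak

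On $\mathbb R^n$ we have $-\Delta U=\kappa U^p$ and $-\Delta(\xi_jU)=p\kappa\xi_jU^p$. We make the second identity exact on $M$ by defining $\zeta_j$ through
$$L(\zeta_jW)=p\kappa\,\xi_jW^p,\qquad0\le j\le n.$$
Fix $\tau=\sigma+\frac14$, and note that $\tau\le\min\{n-2,\frac74\}$. Write $\|\cdot\|$ for the norm of $L^2(\mu)$. By (5), $\|\rho^\tau\|\le C\lambda^{-\tau}=o(\lambda^{-\sigma})$.

**Lemma 5.** *As $\lambda\to\infty$, uniformly in $a$ and with constants depending only on $(M,g_0)$:*

*(a) $|\zeta_j-\xi_j|\le C\rho^\tau$.*

*(b) $\zeta_0\ge c>0$ where $\lambda\rho\ge C$, and $|\zeta_j|\le C/(\lambda\rho)$ for $j\ge1$.*

*(c) $\lambda^{n-2}\int(\zeta_j-p\xi_j)\,d\mu$ tends to $\frac1n|\mathbb S^{n-1}|A(a)$ for $j=0$, and to $0$ for $j\ge1$.*

*Proof.* Put
$$E=\lambda^\sigma(LW-\kappa W^p),\qquad E_j=\lambda^\sigma\big(L(\xi_jW)-p\kappa\xi_jW^p\big).$$
Then $\zeta_j-\xi_j=-\rho^{n-2}L^{-1}E_j$.

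On radial functions, $\Delta_{g_a}$ differs from the flat Laplacian by $(\partial_{|x|}\log\sqrt{\det g_a})\,\partial_{|x|}$. Since $W$ and $\xi_0W$ are radial, (T2) gives the first bound below. The second uses only that $g_a$ is Euclidean up to $O(|x|^2)$:
$$|E|+|E_0|\le C\rho^{4-n},\qquad|E_j|\le C\lambda^{-1}\rho^{1-n}\quad(j\ge1). \tag{10}$$

For $j\ge1$, use the elementary kernel estimate $L^{-1}\rho^{-s}\le C\rho^{2-s}$, valid for $2<s<n$, with $s=n-\frac34$. It gives $|\zeta_j-\xi_j|\le C\lambda^{-1}\rho^{3/4}$. This proves (a) and (b) for $j\ge1$.

Away from $a$, both $E$ and $E_0$ converge to the function $\beta=L\mathsf d_a^{2-n}$, and $G_a=\mathsf d_a^{2-n}-L^{-1}\beta$. By (10), the convergence holds in $L^4(dV_{g_a})$. Since $4>n/2$, we get $L^{-1}E_0\to L^{-1}\beta$ uniformly. Therefore $|\zeta_0-\xi_0|\le C\rho^{n-2}$ and
$$\zeta_0=\mathsf d_a^{n-2}G_a-2(\lambda\rho)^{-2}+o(1)$$
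uniformly. This proves (a) and (b) for $j=0$.

Finally, symmetry of $L$, applied to $W$ and $\zeta_jW$, gives
$$\kappa\lambda^{n-2}\int(\zeta_j-p\xi_j)\,d\mu=-\int\zeta_j\rho^{2-n}E\,dV_{g_a}.$$
The integrand on the right is $O(\mathsf d_a^{6-2n})$, which is integrable because $n<6$. So the right side tends to $0$ for $j\ge1$. For $j=0$ it tends to $-\int G_a\beta=(n-2)|\mathbb S^{n-1}|A(a)$. ∎

Now set
$$w=v-1,\qquad N=v^p-1-pw,\qquad\varepsilon=\int N\,d\mu,\qquad\Theta=\varepsilon+\lambda^{2-n}.$$
Since $p\ge2$, convexity gives $v^p\ge1+\frac p2(v^2-1)$. Hence
$$N\ge w^2,\qquad\|w\|\le\sqrt\Theta. \tag{11}$$
Along sequences we drop the index $k$, and $O(\cdot)$ and $o(\cdot)$ may depend on the sequence. The symbol $\mathcal E$ denotes any quantity of size $o(\Theta)+O(\delta^2)$.

**Proposition 6.** *Every simple sequence of peaks has a subsequence with the following property. Each $(t_k,z_k)$ lies on a smooth curve of peaks $(t,z(t))$, defined for $t$ near $t_k$, and at $t=t_k$*
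$$\frac{\dot\lambda}\lambda\le-\gamma\Big(\frac{\Delta K}{\lambda^2}+\frac{c_1AK}{\lambda^{n-2}}+c_2\varepsilon\Big)+\mathcal E, \tag{12}$$
$$\lambda\dot a=\gamma\Big((n-2)\frac{\nabla K}\lambda+\frac{\nabla\Delta K}{2\lambda^3}\Big)+\mathcal E, \tag{13}$$
$$|\dot\lambda/\lambda|+|\lambda\dot a|=O(\delta). \tag{14}$$
*Functions on $M$ are evaluated at $a$, and $\gamma$ is a positive dimensional constant times $r/K(a)$. The constant $c_1>0$ depends only on $n$ and equals $24$ for $n=4$. The constant $c_2>0$ depends only on $(M,g_0,K)$.*

*Proof.* We have $\delta\to0$ by Lemma 2, and $\Theta\to0$ by simplicity and (5). Pass to a subsequence on which either $\Theta=O(\delta^2)$ or $\delta^2=o(\Theta)$. In both cases $\delta\sqrt\Theta=\mathcal E$. All integrals below are taken with respect to $\mu$ unless indicated otherwise.

**Step 1: testing the equation.** Since $v^{p-1}\le C(1+N)$, Cauchy–Schwarz gives, for bounded $\phi$,
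$$\int|f\phi|v^p\le C\delta\Big(\int\phi^2v^{p-1}\Big)^{1/2}\le C\delta\big(\|\phi\|+\sqrt\varepsilon\,\sup|\phi|\big). \tag{15}$$
In particular, $Q_j:=-r^{-1}\int f\hat Kv^p\zeta_j$ is $O(\delta)$.

Testing (4) with $\zeta_jW$ gives $Q_j=\int(\hat Kv^p\zeta_j-pv\xi_j)$. Insert $v^p=1+pw+N$ to get the exact identity
$$\begin{aligned}Q_j={}&\int(\zeta_j-p\xi_j)+\int(\hat K-1)\xi_j+\int\hat KN\zeta_j\\&+\Big[\int(\hat K-1)(\zeta_j-\xi_j)+p\int w(\hat K\zeta_j-\xi_j)\Big].\end{aligned} \tag{16}$$
Let $\eta=|\nabla K(a)|/\lambda+\lambda^{-\tau}$. By (5) and Lemma 5(a), $\|\hat K-1\|+\|\zeta_j-\xi_j\|\le C\eta$. So the bracket is $O(\eta^2+\eta\sqrt\Theta)$, by (11). The first integral is given by Lemma 5(c).

For the second integral, expand $K$ to third order on $\{|x|\le\iota\}$. Odd integrands drop out. The remainder, the error in the volume element and the exterior region contribute $o(\lambda^{2-n})$, by (5). The surviving moments are
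$$J_s=\int_{\mathbb R^n}\frac{|y|^s\,dy}{(1+|y|^2)^{n+1}}=\frac{|\mathbb S^{n-1}|}2\,\mathrm B\Big(\frac{n+s}2,\frac{n+2-s}2\Big),\qquad s=2,4,$$
and $J_4=pJ_2$. Put $I=2J_2/\kappa$. The linear, quadratic and cubic terms have the respective coefficients
$$\frac{2J_2}n=(n-2)I,\qquad\frac{J_4-J_2}{2n}=I,\qquad\frac{J_4}{n(n+2)}=\frac I2.$$
Thus, with $j\ge1$ in the second line,
$$\begin{aligned}\int(\hat K-1)\xi_0&=\frac IK\,\frac{\Delta K}{\lambda^2}+o(\lambda^{2-n}),\\ \int(\hat K-1)\xi_j&=\frac IK\Big((n-2)\frac{\partial_jK}\lambda+\frac{\partial_j\Delta K}{2\lambda^3}\Big)+O(\eta^2)+o(\lambda^{2-n}).\end{aligned} \tag{17}$$
The term $O(\eta^2)$ accounts for replacing the flat Laplacian by $\Delta$, which changes $\partial_j\Delta K(a)$ by $O(|\nabla K(a)|)$.

For $j\ge1$, (16) and (17) give $|\nabla K|/\lambda\le C(\delta+\Theta)+o(\eta)$. Hence
$$\eta=O(\delta)+o(\sqrt\Theta). \tag{18}$$
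So $\eta^2$ and the bracket in (16) are $\mathcal E$.

**Step 2: the rest of the solution.** We claim that
$$\int\hat KN\zeta_0\ge c\,\varepsilon+\mathcal E,\qquad\int\hat KN\zeta_j=\mathcal E\quad(j\ge1), \tag{19}$$
with $c=c(M,g_0,K)>0$. This is trivial if $\Theta=O(\delta^2)$. So assume $\delta^2=o(\Theta)$, in which case $\eta=o(\sqrt\Theta)$. Since $N\ge0$, Lemma 5(b) reduces the claim to
$$\int_{|y|\le R}N=o(\Theta)\quad\text{for every fixed }R. \tag{20}$$

Subtracting $LW=\kappa W^p+\lambda^{-\sigma}E$ from (4) gives
$$W^{-p}L(wW)-p\kappa w=\kappa\big(N+(\hat K-1)v^p+\hat Kv^pf/r\big)-\lambda^{-\sigma}W^{-p}E.$$
On $\{|y|\le R\}$ we have $w\to0$ uniformly, so $N\le Cw^2=o(|w|)$ there. The other three terms on the right have $L^2$ norms $O(\eta)$, $O(\delta)$ and $O(\lambda^{-4})$ on that set. So the right side is $o(\sqrt\Theta)$ in $L^2_{\rm loc}(dy)$.

The operator on the left converges locally smoothly to $-4(\Delta_{\mathbb S^n}+n)$. By (11) and interior estimates, a subsequence of $w/\sqrt\Theta$ converges in $L^2_{\rm loc}(dy)$ to some $w_\infty\in L^2(\mathbb S^n)$.

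The distribution $(\Delta_{\mathbb S^n}+n)w_\infty$ is supported at the pole $\xi_0=1$. It lies in $H^{-2}$, so it is a multiple of the Dirac mass. Pairing with $\xi_0$ shows that the multiple is zero. Hence $w_\infty$ is a linear combination of $\xi_0,\dots,\xi_n$.

On the other hand, $d_zF=0$, (6), (8) and $\int\xi_j=O(\lambda^{-n})$ give
$$0=\int\hat K(1+pw+N)\,\partial_{b_j}\Phi_b\big|_{b=0}=p\sigma\int w\xi_j+O(\eta+\varepsilon).$$
Divide by $\sqrt\Theta$ and pass to the limit; the tails are uniformly small by (5) and (11). We obtain $\int w_\infty\xi_j\,d\mu_*=0$ for all $j$, so $w_\infty=0$. Since $N\le Cw^2$ on $\{|y|\le R\}$, this proves (20).

**Step 3: differentiating the condition $d_zF=0$.** We have $\int|\hat Kv^p-1|=O(\eta+\sqrt\Theta)$. So (6)–(8) give, at $b=0$,
$$\frac{\nabla_b^2F}{K(a)\alpha^p}=-p\sigma^2h\,\mathrm{Id}+O(\eta+\sqrt\Theta).$$
Using $\partial_tu^p=-pfu^p$, then (6), Lemma 5(a) and (15), we also get
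$$\frac{\partial_t\partial_{b_j}F}{K(a)\alpha^p}=-p\int f\hat Kv^p\,\partial_{b_j}\Phi_b\big|_{b=0}=p\sigma rQ_j+O(\delta\sqrt\Theta).$$
The implicit function theorem gives a curve of critical points of $F(t,\cdot)$. These are peaks for $t$ near $t_k$, because $\lambda>e$ and $v(a)>\frac12$ at $t_k$. The velocity is $O(\delta)$, and by (18) it satisfies
$$(-\dot\lambda/\lambda,\ \lambda\dot a)=\dot b=\frac r{\sigma h}\,Q+\mathcal E.$$
Now insert (16), (17), (19) and Lemma 5(c). This gives (12) and (13), with $\gamma=rI/(\sigma hK(a))$ and $c_1=|\mathbb S^{n-1}|/(nI)$. For $n=4$ we have $I=|\mathbb S^3|/96$, so $c_1=24$. ∎

## 5. A maximum principle on the set of peaks

Assume from now on that $M$ is not conformal to the sphere, so that $\min A>0$. Put $q=-\Delta K$. By (12), there is $c_3=c_3(M,g_0,K)>0$ such that, for large $k$,
$$\dot\lambda/\lambda\le\gamma(q\lambda^{-2}-c_3\Theta)+O(\delta^2). \tag{21}$$
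For $B\ge0$ define
$$\psi_B(z)=\log\lambda+B\lambda\,q_+(a),\qquad q_+=\max\{q,0\}.$$
On peaks, $1\le\psi_B\le C\lambda$. Dots now denote left derivatives along the curves of Proposition 6.

**Lemma 7.** *Consider a sequence satisfying the conclusions of Proposition 6, with $a_k\to a_\infty$. Then*
$$\dot\psi_B\le O(\delta^2)\,\psi_B \tag{22}$$
*in each of the following cases.*

*(a) $B=0$ and $\nabla K(a_\infty)\ne0$. In this case also $|\dot a|=O(\delta^2)$.*

*(b) $B=0$, and either $n=3$, or $n=4$ and $\Delta K+24AK>0$ at $a_\infty$.*

*(c) $B=1/c_3$, $n=5$, and $q^2+3\langle\nabla q,\nabla K\rangle\le0$ at all points of $\{q>0\}$ near $a_\infty$.*

*Proof.* (a) By (14) and (21), $\Theta=O(\delta+\lambda^{-2})$. Then (13) and (14) give $\lambda^{-1}=O(\delta)$. Both claims now follow from (21) and (14).

(b) The expression in parentheses in (12) is at least $c\Theta$ for large $k$.

(c) If $q(a)\le0$, then $\dot\psi_B\le\dot\lambda/\lambda\le O(\delta^2)$ by (21). Otherwise let $s=\lambda q(a)>0$. By (13) and (21),
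$$\begin{aligned}\dot s&=s\,\dot\lambda/\lambda+\langle\nabla q,\lambda\dot a\rangle\\&\le\gamma\Big(\frac{q^2+3\langle\nabla q,\nabla K\rangle}\lambda-\frac{|\nabla q|^2}{2\lambda^3}-c_3s\Theta\Big)+o(\Theta)+(1+s)O(\delta^2).\end{aligned}$$
The first two terms in parentheses are nonpositive. Also $q\lambda^{-2}=s\lambda^{-3}\le s\Theta$. Multiply by $B=1/c_3$ and add (21). The terms $s\Theta$ cancel, leaving
$$\dot\psi_B\le-\gamma c_3\Theta+o(\Theta)+O(\delta^2)\psi_B\le O(\delta^2)\psi_B.\qquad∎$$

**Lemma 8.** *Let $B\ge0$, and let $\chi\in C^\infty(M)$ be constant near $\{\nabla K=0\}$. Suppose (22) holds for every sequence satisfying the conclusions of Proposition 6 whose centres converge to a point of $\{\chi\ge0\}$. Then $\chi(a)\psi_B(z)$ is bounded above on the set of all peaks.*

*Proof.* Let $\omega(t)=(r(t)-r_\infty+e^{-t})^{1/2}$. Then $\omega\to0$ and $-\dot\omega=(2\delta^2+e^{-t})/(2\omega)$. So $\dot\omega<0$ and $\delta^2=o(|\dot\omega|)$ as $t\to\infty$. Write
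$$\psi=\psi_B,\qquad\theta=\chi(a)+\omega(t),\qquad\Psi=\theta\psi .$$
Suppose the conclusion fails. Let $(t_k,z_k)$ maximize $\Psi$ on the compact set of peaks with $t\le k$. Then $\Psi\to\infty$, so $\lambda_k\to\infty$, $t_k\to\infty$ and $\theta>0$. We may assume $a_k\to a_\infty\in\{\chi\ge0\}$.

*A subsequence is simple.* If not, Lemma 4(ii) gives peaks $(t_k,z_k')$ with $\lambda'/\lambda\to\infty$ and $\operatorname{dist}(a,a')\le C/\lambda$. Denote values at these peaks by primes. Since $q_+$ is Lipschitz, $\lambda'q_+(a')\ge2\lambda q_+(a)-C$. So for large $k$,
$$\psi'-\psi\ge1+B\lambda q_+(a)\ge c\,\psi^2/\lambda .$$
Also $\theta'\ge\theta-C/\lambda\ge\theta/2$, because $\lambda\theta\ge c\Psi\to\infty$. Therefore
$$\Psi'-\Psi=\theta'(\psi'-\psi)+(\theta'-\theta)\psi\ge(c\Psi-C)\,\psi/\lambda>0,$$
which contradicts maximality.

*Differentiating at the maximum.* We may now apply Proposition 6. The term $\langle\nabla\chi,\dot a\rangle$ vanishes for large $k$ if $\nabla K(a_\infty)=0$. Otherwise it is $O(\delta^2)$, by Lemma 7(a). Maximality and (22) give, for large $k$,
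$$0\le\dot\Psi=\theta\dot\psi+\big(\langle\nabla\chi,\dot a\rangle+\dot\omega\big)\psi\le\big(O(\delta^2)+\dot\omega\big)\psi<0.$$
This is a contradiction. ∎

### Proof of the Theorem

Part (a) is Lemma 1. For (b) and (c) it suffices to bound $\lambda$ on the set of peaks. Indeed, Lemma 4(i) with $\ell_k=1$ then shows that $u$ is bounded, and Lemma 3 gives convergence.

**Part (b).** For $n=3,4$, apply Lemma 8 with $\chi=1$ and $B=0$. Its hypothesis holds by Lemma 7(a) and (b).

For $n=5$, choose a smooth $\chi$ equal to $1$ near $\{\nabla K=0\}$ and to $-1$ outside $\Omega$. By Lemma 7(c), Lemma 8 applies to $\chi$ with $B=1/c_3$. By Lemma 7(a), it applies to $\frac12-\chi$ with $B=0$. At every point, one of $\chi$ and $\frac12-\chi$ is at least $\frac14$. Hence $\log\lambda$ is bounded on peaks.

**Part (c).** Put $Y_*=\kappa\,\mu_*(\mathbb R^n)^{2/n}$. For any simple sequence with $a_k\to a_\infty$, Fatou's lemma in $\int K\alpha^{p+1}v^{p+1}d\mu=1$ gives
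$$r(0)\ge r_\infty\ge Y_*K(a_\infty)^{-(n-2)/n}.$$
Take for $u(0)$ the normalized multiple of $\Lambda_aW_{(a,\lambda_0)}$, where $a$ is a maximum point of $K$. By (10), $r(0)\to Y_*(\max K)^{-(n-2)/n}$ as $\lambda_0\to\infty$.

So for large $\lambda_0$, every such $a_\infty$ lies in a prescribed neighbourhood of $\{K=\max K\}$. Choose this neighbourhood so that Lemma 7(b) or (c) applies at each of its points. Lemma 8 with $\chi=1$ then bounds $\lambda$ on peaks. ∎
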